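\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\rot}{\intercal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\kb}{\bar{k}}

\title{Augmenting the Algebraic Connectivity by One-Pass Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral augmentability problem asks for $k$ edges from a given candidate set whose addition makes the algebraic connectivity of a graph large. Manghiuc, Peng and Sun (ESA 2020) gave a fast approximation algorithm for it, built on a long analysis of subgraph sparsification.

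We give a short proof of their theorem in a stronger form. The algorithm adds at most $26k$ edges of unit weight, achieves algebraic connectivity $\Omega(\min\{\OPT,\OPT^2\})$, and meets both of their runtime bounds. Two observations take the place of subgraph sparsification:
\begin{itemize}
\item A fractional solution can be rounded in one pass over its edges, with probabilities that make the inverse of a slack matrix a supermartingale. The expected number of extra edges is at most a single trace.
\item This trace is $O(k)$ once the base graph is scaled up by a suitable factor, and that factor is the only non-constant loss in the approximation.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

Expansion measures how far a graph is from having a bottleneck, and it governs how quickly random walks mix and how robust a network is. A convenient proxy for it is the \emph{algebraic connectivity}~\cite{Fie73}, the second smallest eigenvalue $\lambda_2(L_G)$ of the Laplacian of a graph $G$. When an existing network expands poorly and only certain new links can be built, one wants to pick a few of them that raise $\lambda_2$ as much as possible. This problem was posed by Ghosh and Boyd~\cite{GB06}, and it is \textbf{NP}-hard~\cite{Mos08}.

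We use the formulation of Manghiuc, Peng and Sun~\cite{MPS20}. The input consists of a weighted base graph $G=(V,E,w)$ with $n\ge2$ vertices and $O(n)$ edges, an unweighted candidate graph $W=(V,E_W)$ with $m$ edges, an upper bound $\Delta$ on the degrees of both graphs, and a budget $1\le k\le m$. The graph $G$ is \emph{$(k,\lambda)$-spectrally-augmentable} with respect to $W$ if adding at most $k$ edges of $E_W$, with weights in $[0,1]$, gives algebraic connectivity at least $\lambda$.\footnote{The bound $w_e\le1$ is imposed in the \textsf{SDP} of \cite{MPS20} and is implicit in the definition there. Some such bound is necessary. If $G$ has no edges, $W$ is a path and $k=n-1$, then unbounded weights make $\lambda_2$ arbitrarily large, while weights of total $O(k)$ give $\lambda_2=O(n^{-2})$.} Raising a weight never lowers $\lambda_2$, so the optimum is
\[
\OPT=\lambda_\star\Delta\triangleq\max\bigl\{\lambda_2(L_G+L_F): F\subseteq E_W,\ |F|\le k\bigr\},
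\]
where $L_F$ is the Laplacian of $F$ with unit weights. We prove the following.

\begin{theorem}\label{thm:main}
For every $q\ge1$ there is a randomised algorithm for which, with probability $1-O(1/n)$, the following statements hold:
\begin{itemize}
\item if $G$ is $(k,\Delta n^{-1/q})$-spectrally-augmentable, the algorithm returns a set $F\subseteq E_W$ of at most $26k$ edges, each of weight $1$, such that $H=(V,E\cup F)$ satisfies
\[
\lambda_2(L_H)\ge\frac{\lambda_\star^2\Delta}{256}
\qquad\text{and}\qquad
\lambda_2(L_H)\ge\frac{\min\{\OPT,\OPT^2\}}{256};
\]
\item if $G$ is not $(26k,\Delta n^{-2/q}/64)$-spectrally-augmentable, the algorithm rejects.
\end{itemize}
Its runtime is $\Ot\bigl(n^{4/q}(m+n\kb+\kb^{\omega})\bigr)$, where $\kb\triangleq\min\{k,n\}$, $\omega$ is the exponent of matrix multiplication, and $\Ot(\cdot)$ hides $\mathrm{poly}\log n$ factors.
\end{theorem}

This implies the main theorem of~\cite{MPS20}. For $q\ge10$, that theorem finds $O(qk)$ edges of total weight $O(k)$ with $\lambda_2(L_H)=\Omega(\lambda_\star^2\Delta)$, rejects when $G$ is not $(O(qk),O(\Delta n^{-2/q}))$-spectrally-augmentable, and takes time
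\[
\Ot\Bigl(\min\bigl\{qn^{\omega+O(1/q)},\ q(m+n)n^{O(1/q)}k^2\bigr\}\Bigr).
\]
Our runtime is within the first bound because $m\le n^2$ and $\kb\le n$, and within the second because $\kb^\omega\le k^3\le mk^2$. In addition, our edges are unweighted, their number does not grow with $q$, and the approximation factor is constant whenever $\OPT=\Omega(1)$.

Like \cite{KMST10,MPS20}, we first solve the \textsf{SDP} relaxation of \cite{GB06} and then round. A constant-factor solution is enough. Below, $L_x$ is the Laplacian of $E_W$ with weights $x$.

\begin{theorem}\label{thm:sdp}
Let $\gamma\in[1/(2n),1]$. There is an $\Ot((m+n)/\gamma^2)$-time algorithm that either fails, or returns $x\in[0,1]^{E_W}$ with $\sum_e x_e=k$ and $O(k\log n/\gamma)$ non-zero entries. It never fails if $G$ is $(k,\gamma\Delta)$-spectrally-augmentable. The probability that it returns an $x$ with $\lambda_2(L_G+L_x)<\gamma\Delta/8$ is $O(n^{-2}\log n)$.
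\end{theorem}

\subsection{Our techniques}

The solver behind Theorem~\ref{thm:sdp} is a routine use of matrix multiplicative weights. The simplification lies in the rounding. In \cite{MPS20} this step needs two moving barriers, $q$-th power potentials on two different subspaces, and an approximate eigenspace computation. We need none of these.

\paragraph*{Rounding in one pass.}
Fix a positive definite matrix $X$, the initial \emph{slack}. We visit each edge $e$ once, subtract $x_eL_e$ from the slack, and add $L_e$ to it if we keep $e$. If $r$ is the effective resistance of $e$ with respect to the current slack, we keep $e$ with probability $\min\{1,x_e+x_e(1-x_e)r\}$. With this choice the slack stays positive definite and its inverse does not increase in expectation. The set $F$ of kept edges therefore satisfies
\[
L_F\succeq L_x-X\qquad\text{and}\qquad \Ex|F|\le k+\tr(X^{-1}L_x).
\]
The pass is a form of Gaussian elimination, so it runs in matrix multiplication time.

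\paragraph*{Scaling the base graph.}
Suppose that $\OPT\ge\lambda$. We take $X$ to be about half of $\theta L_G+L_x$, where $\theta=\max\{1,1/\lambda\}$. The first inequality above then gives $L_G+L_F\succeq(L_G+L_x)/(2\theta)$. For the second, adding $k$ edges to $\theta L_G$ raises its algebraic connectivity to at least $1$. Hence $k$ directions contribute $O(1)$ each to the trace, and the others contribute $O(\tr L_x)=O(k)$ in total.

\subsection{Other related work}

Kolla, Makarychev, Saberi and Teng~\cite{KMST10} proved the guarantee $\Omega(\OPT^2/\Delta)$ in polynomial time by extending the barrier method of \cite{BSS12}, and \cite{MPS20} accelerated their algorithm with ideas from \cite{LS15}. The use of the rank of the optimal solution, next to the \textsf{SDP} value, is due to \cite{KMST10}. Scaling up a subgraph to reduce a trace is familiar from preconditioning~\cite{KMST10,KMP10}.

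The idea of processing vectors once while bounding the expected inverse of a slack matrix comes from the online sparsifier of Cohen, Musco and Pachocki~\cite{CMP16}. Vaughn~\cite{Vau26} uses the same invariant to construct partial colourings. Our Lemma~\ref{lem:pass} is a one-sided, zero-one form of this idea. One-sided zero-one rounding was developed by Allen-Zhu, Li, Singh and Wang~\cite{ALSW21} and by Lau and Zhou~\cite{LZ20} using regret minimisation, with an extra cost proportional to the dimension. The sampling probabilities in \cite{LZ20} have a shape similar to ours. Randomised rounding in the presence of a base matrix is also studied in \cite{DLM20,LYP25}.

The closest recent work is by Yalamanchili and Bhaskara~\cite{YB26}. They give a polynomial-time constant-factor approximation with $O(k)$ edges in the case where every non-edge is a candidate. Their rounding lemma holds for arbitrary vectors and, like ours, pays for a trace instead of the dimension. It is deterministic, may repeat edges, and searches all candidates in each step. It could replace Lemma~\ref{lem:pass} if repeated edges were allowed and only polynomial time were required. Their trace bound uses a fractional solution supported on arbitrary pairs of vertices, so it does not cover a general $W$.

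\section{Preliminaries}

\subsection{Notation}

Every Laplacian is viewed as an operator on the space $\one^\perp$ of vectors orthogonal to the all-ones vector. Identities, inverses, traces and exponentials of such operators are taken on this space. Thus $\lambda_2(L)\ge\lambda$ means $L\succeq\lambda I$, and $I$ is the Laplacian of the complete graph with weights $1/n$. We write $A\bullet B\triangleq\tr(AB)$ for symmetric $A,B$.

For a pair $e=\{u,v\}$, let $b_e$ be the difference of the unit vectors at $u$ and $v$, and let $L_e\triangleq b_eb_e^\rot$. Then $L_F=\sum_{e\in F}L_e$ and $L_x=\sum_ex_eL_e$. The degree bound gives
\begin{equation}\label{eq:deg}
\Delta\ge1,\qquad m\le n\Delta/2,\qquad L_G\preceq2\Delta I,\qquad L_x\preceq2\Delta I\quad\text{for all }x\in[0,1]^{E_W}.
\end{equation}
In particular $\lambda_\star\le4$. Runtimes count arithmetic operations on real numbers. We take $\omega\in[2,3]$ such that $s\times s$ matrices can be multiplied, and hence inverted~\cite{BH74}, in $\Ot(s^\omega)$ time.

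\subsection{Useful facts in matrix analysis}

We rely on four standard facts.

\begin{fact}[Sherman--Morrison--Woodbury]\label{fact:smw}
Let $X\succ0$, let $D$ be diagonal, and let $K=B^\rot X^{-1}B$. If $X+BDB^\rot$ is invertible, then so is $I+DK$, and
\[
(X+BDB^\rot)^{-1}=X^{-1}-X^{-1}B(I+DK)^{-1}DB^\rot X^{-1}.
\]
For a vector $b$ with $r=b^\rot X^{-1}b$, we have $X+tbb^\rot\succ0$ if and only if $1+tr>0$. Its inverse is then $X^{-1}-\frac{t}{1+tr}X^{-1}bb^\rot X^{-1}$.
\end{fact}

\begin{fact}[Golden--Thompson, see \cite{Bha97}]\label{fact:gt}
For symmetric $A,B$, we have $\tr \mathrm{e}^{A+B}\le \mathrm{e}^A\bullet \mathrm{e}^B$.
\end{fact}

\begin{fact}[Johnson--Lindenstrauss, see \cite{DG03}]\label{fact:jl}
Fix at most $n^2$ vectors $y\in\mathbb{R}^n$. With probability at least $1-n^{-3}$, a suitably scaled Gaussian matrix $R\in\mathbb{R}^{n\times O(\log n)}$ satisfies $\frac34\|y\|^2\le\|R^\rot y\|^2\le\frac54\|y\|^2$ for all of them.
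\end{fact}

\begin{fact}[Matrix Chernoff, \cite{Tro12}]\label{fact:chernoff}
Let $Y_1,Y_2,\dots$ be finitely many independent random matrices of dimension at most $n$, with $0\preceq Y_i\preceq2I$ and $\Ex\sum_iY_i\succeq\mu I$. Then $\sum_iY_i\succeq(\mu/2)I$ with probability at least $1-n\mathrm{e}^{-\mu/16}$.
\end{fact}

\section{A fast SDP solver}

We follow the multiplicative weight update (MWU) method of Arora and Kale~\cite{AK16}, as \cite{MPS20} does. Our oracle simply takes the $k$ edges of highest score, so the constraints on $x$ hold automatically.

\subsection{The MWU algorithm}

The algorithm uses the usual sketch of a matrix exponential.

\begin{lemma}\label{lem:sketch}
Let $T\ge1$ be an integer, and let $S\preceq TI$ be a Laplacian with $O(m+n)$ edges. In $\Ot(T(m+n))$ time we can compute a matrix $U$ with $O(\log n)$ columns, all in $\one^\perp$, such that with probability at least $1-n^{-3}$ the matrix $Z=UU^\rot$ satisfies
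\begin{equation}\label{eq:sketch}
\tfrac23\,\mathrm{e}^{-S}\bullet L\le Z\bullet L\le\tfrac43\,\mathrm{e}^{-S}\bullet L\qquad\text{for every Laplacian }L.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y\triangleq \mathrm{e}^{-T/2}\sum_{j=0}^{10T}(TI-S)^j/(2^jj!)$. An eigenvalue $\sigma$ of $S$ corresponds to the eigenvalue $\mathrm{e}^{-\sigma/2}\,\Pro[N\le10T]$ of $Y$, where $N$ is Poisson with mean $(T-\sigma)/2\le T/2$. This probability is at least $19/20$ by Markov's inequality, so $0.9\,\mathrm{e}^{-S}\preceq Y^2\preceq \mathrm{e}^{-S}$. Take $R$ from Fact~\ref{fact:jl}, project its columns onto $\one^\perp$, and multiply them by $Y$ to get $U$. Then $Z\bullet L_e=\|R^\rot Yb_e\|^2$, so Fact~\ref{fact:jl} gives \eqref{eq:sketch} for $L=L_e$ and all pairs $e$. The general case follows by linearity.
\end{proof}

\begin{algorithm}[ht]
\caption{The \textsf{SDP} solver with target $\gamma$}\label{alg:sdp}
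\begin{algorithmic}[1]
\State $T\gets\lceil32\ln n/\gamma\rceil$ and $S_0\gets0$
\For{$t=1,\dots,T$}
\State Compute $Z_t=UU^\rot$ implicitly, by Lemma~\ref{lem:sketch} with $S=S_{t-1}$
\State Let $F_t$ be the $k$ edges $e\in E_W$ with the largest $Z_t\bullet L_e$, and let $A_t\gets L_G+L_{F_t}$
\If{$Z_t\bullet A_t<\gamma\Delta\,Z_t\bullet I$} \textbf{fail}
\EndIf
\State $S_t\gets S_{t-1}+A_t/(4\Delta)$
\EndFor
\State \Return the average $x$ of the indicator vectors of $F_1,\dots,F_T$
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:sdp}}

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
We run Algorithm~\ref{alg:sdp}. By \eqref{eq:deg} we have $0\preceq A_t\preceq4\Delta I$, so $S_t\preceq TI$ and Lemma~\ref{lem:sketch} applies. Each score $Z_t\bullet L_e=\|U^\rot b_e\|^2$ takes $O(\log n)$ time, so the runtime is $\Ot(T^2(m+n))$. The output lies in $[0,1]^{E_W}$, sums to $k$, and has at most $kT$ non-zero entries.

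If $L_G+L_{F^\star}\succeq\gamma\Delta I$ for some $F^\star\subseteq E_W$ with $|F^\star|\le k$, then the choice of $F_t$ gives $Z_t\bullet A_t\ge Z_t\bullet(L_G+L_{F^\star})\ge\gamma\Delta\,Z_t\bullet I$. So the algorithm does not fail.

With probability at least $1-Tn^{-3}$, all the sketches satisfy \eqref{eq:sketch}. Assume this, and assume that the algorithm does not fail. Applying \eqref{eq:sketch} to $A_t$ and $I$ gives $\mathrm{e}^{-S_{t-1}}\bullet A_t\ge(\gamma\Delta/2)\tr \mathrm{e}^{-S_{t-1}}$. By Fact~\ref{fact:gt} and the bound $\mathrm{e}^{-y}\le1-y/2$ on $[0,1]$,
\[
\tr \mathrm{e}^{-S_t}\le \mathrm{e}^{-S_{t-1}}\bullet\Bigl(I-\frac{A_t}{8\Delta}\Bigr)\le\Bigl(1-\frac\gamma{16}\Bigr)\tr \mathrm{e}^{-S_{t-1}}.
\]
Hence $\tr \mathrm{e}^{-S_T}\le n\mathrm{e}^{-\gamma T/16}\le \mathrm{e}^{-\gamma T/32}$, and so $L_G+L_x=(4\Delta/T)S_T\succeq(\gamma\Delta/8)I$.
\end{proof}

\section{One-pass rounding}

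Our result on rounding is the following.

\begin{theorem}\label{thm:round}
Let $\gamma\in[1/(2n),1]$ and $\lambda=\gamma\Delta$. Let $x\in[0,1]^{E_W}$ have $O(k\log n/\gamma)$ non-zero entries, with $\sum_ex_e\le k$ and $L_G+L_x\succeq(\lambda/8)I$. In $\Ot(\gamma^{-4}(m+n\kb+\kb^\omega))$ time we can sample a set $F\subseteq E_W$ such that:
\begin{enumerate}
\item with probability at least $1-n^{-3}$, we have $\lambda_2(L_G+L_F)\ge\min\{\lambda,\lambda^2\}/16$;
\item if $G$ is $(k,\lambda)$-spectrally-augmentable, then $\Ex|F|\le13k$.
\end{enumerate}
\end{theorem}

The sampling procedure is Algorithm~\ref{alg:pass}, which makes sense for arbitrary vectors. We choose its initial slack $X$ in Section~\ref{sec:roundproof}.

\begin{algorithm}[ht]
\caption{One-pass rounding}\label{alg:pass}
\begin{algorithmic}[1]
\Require a matrix $X\succ0$, vectors $b_1,\dots,b_s$, and numbers $x_1,\dots,x_s\in[0,1]$
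\State $X_0\gets X$
\For{$i=1,\dots,s$}
\State $r_i\gets b_i^\rot X_{i-1}^{-1}b_i$ and $p_i\gets\min\{1,\ x_i+x_i(1-x_i)r_i\}$
\State Set $\xi_i\gets1$ with probability $p_i$, and $\xi_i\gets0$ otherwise
\State $X_i\gets X_{i-1}+(\xi_i-x_i)\,b_ib_i^\rot$
\EndFor
\State \Return $F=\{i:\xi_i=1\}$
\end{algorithmic}
\end{algorithm}

\section{Analysis of the rounding algorithm}

We analyse the pass in Section~\ref{sec:step}, bound the resulting trace in Section~\ref{sec:trace}, and give a fast implementation in Section~\ref{sec:time}. Theorem~\ref{thm:round} is proved in Section~\ref{sec:roundproof}.

\subsection{Analysis of one pass}\label{sec:step}

\begin{lemma}\label{lem:pass}
In Algorithm~\ref{alg:pass}, every $X_i$ is positive definite. The output always satisfies $\sum_{i\in F}b_ib_i^\rot\succ\sum_ix_ib_ib_i^\rot-X$, and
\[
\Ex|F|\le\sum_{i=1}^sx_i\bigl(1+b_i^\rot X^{-1}b_i\bigr).
\]
\end{lemma}

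\begin{proof}
Condition on the first $i-1$ steps, and assume that $X_{i-1}\succ0$. We show that $X_i\succ0$ and $\Ex[X_i^{-1}]\preceq X_{i-1}^{-1}$. If $p_i=1$, both claims follow from $X_i\succeq X_{i-1}$. Otherwise, dropping the index $i$ from scalars,
\[
p=x\bigl(1+(1-x)r\bigr)\qquad\text{and}\qquad 0<1-p=(1-x)(1-xr).
\]
So $1+(\xi-x)r>0$ for both values of $\xi$, and $X_i\succ0$ by Fact~\ref{fact:smw}. By the same fact, $X_{i-1}^{-1}-X_i^{-1}$ is a fixed matrix times the scalar $(\xi-x)/(1+(\xi-x)r)$. The mean of this scalar is
\[
p\cdot\frac{1-x}{1+(1-x)r}-(1-p)\cdot\frac{x}{1-xr}=x(1-x)-(1-x)x=0,
\]
which proves the claims.

By induction, $X_s\succ0$, which is the stated matrix inequality, and $\Ex[X_i^{-1}]\preceq X^{-1}$ for all $i$. Therefore $\Ex\,p_i\le x_i(1+\Ex\,r_i)\le x_i(1+b_i^\rot X^{-1}b_i)$.
\end{proof}

\subsection{On the number of chosen edges}\label{sec:trace}

\begin{lemma}\label{lem:trace}
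Let $G$ be $(k,\lambda)$-spectrally-augmentable, let $\theta\ge1/\lambda$, and let $x\ge0$ satisfy $\sum_ex_e\le k$. If $C\triangleq\theta L_G+L_x$ is positive definite, then $C^{-1}\bullet L_x\le3k$.
\end{lemma}

\begin{proof}
Take $F^\star$ with $|F^\star|\le k$ and $L_G+L_{F^\star}\succeq\lambda I$, and let $C_\star\triangleq C+\theta L_{F^\star}$. Then $C_\star\succeq\theta\lambda I\succeq I$, so $C_\star^{-1}\bullet L_x\le\tr L_x\le2k$. The difference
\[
M\triangleq C^{-1}-C_\star^{-1}=\theta\,C^{-1}L_{F^\star}C_\star^{-1}
\]
has rank at most $k$ and satisfies $0\preceq M\preceq C^{-1}$. Hence $M\bullet L_x\le M\bullet C=\tr(C^{1/2}MC^{1/2})\le k$. Adding the two bounds gives the claim.
\end{proof}

\subsection{Runtime analysis}\label{sec:time}

The pass can be carried out by block elimination, much as determinantal point processes are sampled by a modified matrix factorisation~\cite{Pou20}.

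\begin{lemma}\label{lem:time}
Given $x$ and the $s\times s$ Gram matrix $K=(b_i^\rot X^{-1}b_j)_{i,j}$, the output of Algorithm~\ref{alg:pass} can be sampled in $\Ot(s^\omega)$ time.
\end{lemma}

\begin{proof}
If $s=1$, then $r_1$ is the only entry of $K$. Otherwise split the indices into a first and a second half, with corresponding blocks $K_{11},K_{12},K_{21},K_{22}$. Run the first half recursively on $K_{11}$. The slack is now $X+BDB^\rot\succ0$, where $B$ has the columns $b_i$ and $D$ has the diagonal entries $\xi_i-x_i$ of the first half. By Fact~\ref{fact:smw}, the Gram matrix of the second half with respect to this slack is
\[
K_{22}-K_{21}(I+DK_{11})^{-1}DK_{12}.
\]
Compute it and recurse on the second half. The time obeys $t(s)=2t(s/2)+\Ot(s^\omega)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}\label{sec:roundproof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
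For large $\lambda$ independent rounding already works. We treat this case separately to keep the Gram matrix small when $k$ is much larger than $n$.

\medskip\noindent\textbf{Case 1: $\lambda\ge512\ln n$.}
Keep each edge $e$ independently with probability $x_e$, so that $\Ex|F|\le k$. Write $L_G$ as $\lceil\Delta\rceil$ equal constant summands, each of norm at most $2$. Fact~\ref{fact:chernoff} with $\mu=\lambda/8$ gives $L_G+L_F\succeq(\lambda/16)I$ with probability at least $1-n\mathrm{e}^{-\lambda/128}\ge1-n^{-3}$.

\medskip\noindent\textbf{Case 2: $\lambda<512\ln n$.}
Let $\theta\triangleq\max\{1,1/\lambda\}\le1/\gamma$, $C\triangleq\theta L_G+L_x$ and $\Lambda\triangleq4\theta\Delta$. Then $(\lambda/8)I\preceq C\preceq\Lambda I$. To avoid inverting $C$, we define the slack through a truncated series. With $\ell\triangleq\lceil8\Lambda/\lambda\rceil=O(\gamma^{-2})$, let
\[
X^{-1}\triangleq\frac4\Lambda\sum_{j=0}^{\ell-1}(I-C/\Lambda)^j=4\,C^{-1}\bigl(I-(I-C/\Lambda)^\ell\bigr).
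\]
Since $0\preceq(I-C/\Lambda)^\ell\preceq I/2$, we have
\[
C/4\preceq X\preceq C/2 .
\]
Run Algorithm~\ref{alg:pass} with this $X$ on the edges in the support of $x$. Lemma~\ref{lem:pass} gives $L_F\succeq L_x-C/2$, and hence
\[
\theta(L_G+L_F)\succeq\theta L_G+L_F\succeq C/2\succeq(\lambda/16)I.
\]
This is the first statement, as $\lambda/\theta=\min\{\lambda,\lambda^2\}$. For the second, Lemmas~\ref{lem:pass} and~\ref{lem:trace} give
\[
\Ex|F|\le k+X^{-1}\bullet L_x\le k+4\,C^{-1}\bullet L_x\le13k.
\]

It remains to bound the runtime. In this case $m\le n\Delta/2=\Ot(n/\gamma)$, so the support of $x$ has size $s=\Ot(\kb/\gamma)$. Each vector $X^{-1}b_e$ is computed exactly by fewer than $\ell$ products with $C$, which has $O(n+s)$ non-zero entries. The Gram matrix therefore costs $O(s\ell(n+s))=\Ot(n\kb/\gamma^4)$ time, and Lemma~\ref{lem:time} adds $\Ot(s^\omega)=\Ot(\kb^\omega/\gamma^3)$.
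\end{proof}

The series defining $X^{-1}$ is positive definite whenever $0\preceq C\preceq\Lambda I$. So the procedure is well defined, with the same runtime, even if the hypothesis $L_G+L_x\succeq(\lambda/8)I$ is violated.

\section{Proof of the main theorem}

The main algorithm tries the targets $\gamma=1,\frac12,\frac14,\dots$ in turn, and stops as soon as rounding produces a small set. The parameter $q$ only determines where this search ends.

\begin{algorithm}[ht]
\caption{Augmenting the algebraic connectivity}\label{alg:main}
\begin{algorithmic}[1]
\For{$j=0,1,\dots,\lceil(\log_2n)/q\rceil$}
\State Run the solver of Theorem~\ref{thm:sdp} with $\gamma=2^{-j}$
\If{it returns a vector $x$}
\State Sample $\lceil\log_2n\rceil$ independent sets from $x$ by Theorem~\ref{thm:round}
\If{one of these sets $F$ has $|F|\le26k$} \Return $F$
\EndIf
\EndIf
\EndFor
\State \textbf{Reject}
\end{algorithmic}
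\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} makes $O(\log^2n)$ calls to Theorems~\ref{thm:sdp} and~\ref{thm:round}, all with $\gamma\ge n^{-1/q}/2$. This gives the runtime. By a union bound, with probability $1-O(1/n)$ every set $F$ sampled at any target $\gamma$ satisfies
\begin{equation}\label{eq:final}
\lambda_2(L_G+L_F)\ge\frac{\min\{\gamma\Delta,(\gamma\Delta)^2\}}{16}\ge\frac{\gamma^2\Delta}{16},
\end{equation}
where the second inequality uses $\gamma\le1\le\Delta$.

On this event, any returned set shows that $G$ is $(26k,\Delta n^{-2/q}/64)$-spectrally-augmentable. This proves the second statement.

For the first, suppose that $\lambda_\star\ge n^{-1/q}$, and let $\gamma_\star$ be the largest target that is at most $\lambda_\star$. It exists because the last target is at most $n^{-1/q}$, and $\gamma_\star\ge\lambda_\star/4$ because $\lambda_\star\le4$. If the search reaches $\gamma_\star$, the solver does not fail. Given a vector $x$ that meets the solver's guarantee, each sampled set has $\Ex|F|\le13k$, so it has at most $26k$ edges with probability at least $1/2$. Thus, with probability $1-O(1/n)$, the algorithm returns a set at some target $\gamma\ge\gamma_\star\ge\lambda_\star/4$. Substituting this into \eqref{eq:final} gives both bounds on $\lambda_2(L_H)$.
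\end{proof}

\end{document}
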